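\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{shuffle}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bz}{\boldsymbol{z}}

\allowdisplaybreaks[1]

\begin{document}
\title[A short proof of the explicit parity theorem]{A short proof of the explicit parity theorem for multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, R. Umezawa found an explicit form of Panzer's parity theorem for multiple polylogarithms, together with stuffle and shuffle regularized versions. We derive all of these formulas, on their full domains, from a single residue involving a truncated multitangent function.
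\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}
An index $\bk=(k_{1},\dots,k_{d})\in\mathbb{Z}_{>0}^{d}$ has depth $d$ and weight $|\bk|\coloneqq k_{1}+\dots+k_{d}$. Its multiple polylogarithm in the variables $\bz=(z_{1},\dots,z_{d})\in(\mathbb{C}^{\times})^{d}$ is
\begin{equation}\label{eq:series}
\Li_{\bk}(\bz)\coloneqq\sum_{0<m_{1}<\dots<m_{d}}\frac{z_{1}^{m_{1}}\cdots z_{d}^{m_{d}}}{m_{1}^{k_{1}}\cdots m_{d}^{k_{d}}},
\end{equation}
with value $1$ in depth $0$. The multiple zeta values $\zeta(\bk)\coloneqq\Li_{\bk}(1,\dots,1)$, where $k_{d}>1$, have the following classical property \cite{IKZ}, \cite{T}.

\begin{theorem}[Parity theorem for multiple zeta values]
If $|\bk|+d$ is odd, then $\zeta(\bk)$ lies in the $\mathbb{Q}[\pi^{2}]$-span of the multiple zeta values of depth less than $d$.
\end{theorem}

Panzer \cite{P} showed more generally that $\Li_{\bk}(\bz)-(-1)^{d+|\bk|}\Li_{\bk}(1/\bz)$ reduces to lower depth, where $1/\bz\coloneqq(1/z_{1},\dots,1/z_{d})$. Closed formulas in every depth were given by Hirose \cite{H} for multiple zeta values, and then by Umezawa \cite{U} for multiple polylogarithms. Our purpose is to prove Umezawa's formulas in a simpler way.

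We first fix the notation. Put $z_{p,q}\coloneqq z_{p}\cdots z_{q}$, $\bz_{p,q}\coloneqq(z_{p},\dots,z_{q})$ and $\bk_{p,q}\coloneqq(k_{p},\dots,k_{q})$. For $p>q$ the product is $1$ and the tuples are empty. Let $\mathcal{D}^{d}(E)$ be the set of $\bz$ with $z_{p,q}\notin E$ for all $1\le p\le q\le d$. With $\omega_{a}\coloneqq dt/(t-a)$, the series \eqref{eq:series} is extended from the region where all $|z_{p,d}|<1$ by the iterated integral over $0<t_{1}<\dots<t_{|\bk|}<1$,
\begin{equation}\label{eq:int}
\Li_{\bk}(\bz)=(-1)^{d}\int_{0}^{1}\omega_{1/z_{1,d}}\omega_{0}^{k_{1}-1}\cdots\omega_{1/z_{d,d}}\omega_{0}^{k_{d}-1}.
\end{equation}
If no $z_{p,d}$ lies in $\mathbb{R}_{>1}$, this converges absolutely unless $(k_{d},z_{d})=(1,1)$. The stuffle and shuffle regularized values $\Li^{*}_{\bk}(\bz)$ and $\Li^{\shuffle}_{\bk}(\bz)$, recalled in Section \ref{se:reg}, extend it to that case.

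We regard $w=(\bk;\bz)$ as the \emph{word} with letters $(k_{1};z_{1}),\dots,(k_{d};z_{d})$, and $\Li$, $\Li^{*}$, $\Li^{\shuffle}$ as functions of words. A \emph{contraction} of $w$ is obtained by choosing any subset of the $d-1$ gaps between its letters, and merging across those gaps by the rule $(k;z)\diamond(k';z')\coloneqq(k+k';zz')$.

\begin{definition}\label{de:ops}
Let $f$ be a function of words with $f(\emptyset)=1$. Define $f^{\star}(w)$ to be the sum of $f$ over all contractions of $w$, and put
\begin{align*}
\tilde f(w)&\coloneqq\sum_{w=w_{1}\cdots w_{s}}(-1)^{d+s}f^{\star}(w_{1})\cdots f^{\star}(w_{s}),\\
f^{[a]}(w)&\coloneqq(-1)^{a}\sum_{\bl\in\mathbb{Z}_{\ge0}^{d},\ |\bl|=a}\ \prod_{j=1}^{d}\binom{k_{j}+l_{j}-1}{l_{j}}\,f(\bk+\bl;\bz)\qquad(a\ge0).
\end{align*}
The first sum runs over all factorizations into nonempty words. On the empty word, $f^{\star}$, $\tilde f$ and $f^{[0]}$ equal $1$, and $f^{[a]}$ vanishes for $a>0$. For $f=\Li^{\bullet}$ with $\bullet\in\{*,\shuffle\}$, we write $f^{\star}$, $f^{[a]}$, $(\tilde f)^{[a]}$ as $\Li^{\star,\bullet}$, $\Li^{a,\bullet}$, $\tilde{\Li}^{a,\bullet}$. For $f=\Li$ we drop the symbol $\bullet$.
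\end{definition}

In terms of the Bernoulli polynomials $B_{l}$, put
\[\mathcal{B}_{l}(z)\coloneqq\frac{(2\pi i)^{l}}{l!}B_{l}\left(\frac12+\frac{\log(-z)}{2\pi i}\right).\]
The logarithm is the principal one, and we fix once and for all either of the two values $\lambda\coloneqq\log(-1)\in\{\pi i,-\pi i\}$. Finally, let $\delta_{\bk}(\bz)$ be $\lambda^{d}/d!$ if all $k_{j}$ and all $z_{j}$ equal $1$, and $0$ otherwise. The results to be proved are the following.

\begin{theorem}[Umezawa {\cite[Theorem 4]{U}}]\label{th:main}
Let $\bk\in\mathbb{Z}_{>0}^{d}$ and $\bz\in\mathcal{D}^{d}(\mathbb{R}_{\ge0})$. Then
\begin{align*}
&(-1)^{d}\Li^{\star}_{\bk}(\bz)-(-1)^{|\bk|}\Li_{\bk}(1/\bz)\\
&=\sum_{0\le m<n\le d}\ \sum_{\substack{a+b+l=k_{n}\\ a,b,l\ge0}}(-1)^{m+|\bk_{n+1,d}|+b}\mathcal{B}_{l}(z_{m+1,d})\\
&\qquad\times\Li^{\star}_{\bk_{1,m}}(\bz_{1,m})\,\tilde{\Li}^{a}_{\bk_{m+1,n-1}}(\bz_{m+1,n-1})\Li^{b}_{\bk_{n+1,d}}(1/\bz_{n+1,d}).
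\end{align*}
\end{theorem}

\begin{theorem}[Umezawa {\cite[Theorem 5]{U}}]\label{th:main2}
Let $\bk\in\mathbb{Z}_{>0}^{d}$, $\bz\in\mathcal{D}^{d}(\mathbb{R}_{\ge0}\setminus\{1\})$ and $\bullet\in\{*,\shuffle\}$. Then, for either choice of $\lambda$,
\begin{align}\label{eq:main2}
&(-1)^{d}\Li^{\star,\bullet}_{\bk}(\bz)-(-1)^{|\bk|}\Li^{\bullet}_{\bk}(1/\bz)\\ \nonumber
&=-\sum_{m=0}^{d-1}(-1)^{m}\Li^{\star,\bullet}_{\bk_{1,m}}(\bz_{1,m})\,\delta_{\bk_{m+1,d}}(\bz_{m+1,d})\\ \nonumber
&\quad+\sum_{0\le m<n\le d}\ \sum_{\substack{a+b+l=k_{n}\\ a,b,l\ge0}}(-1)^{m+|\bk_{n+1,d}|+b}\mathcal{B}_{l}(z_{m+1,d})\\ \nonumber
&\qquad\times\Li^{\star,\bullet}_{\bk_{1,m}}(\bz_{1,m})\,\tilde{\Li}^{a,\bullet}_{\bk_{m+1,n-1}}(\bz_{m+1,n-1})\Li^{b,\bullet}_{\bk_{n+1,d}}(1/\bz_{n+1,d}).
\end{align}
\end{theorem}

On $\mathcal{D}^{d}(\mathbb{R}_{\ge0})$ nothing in \eqref{eq:main2} diverges and the terms with $\delta$ vanish. Theorem \ref{th:main} is therefore contained in Theorem \ref{th:main2}.

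Umezawa obtains Theorem \ref{th:main} by induction on the weight, comparing derivatives in $z_{1}$ and using a lemma of Panzer on the limit $z_{1}\to0$. He then reaches Theorem \ref{th:main2} through $d$ successive limits along suitably chosen paths, following the cancellation of divergences for each regularization in turn.

We prove Theorem \ref{th:main2} directly. When all $|z_{j}|=1$, formula \eqref{eq:main2} says that a certain residue equals $\delta$. For truncated sums, this residue is an integral over a rectangle of width $1$, whose vertical sides nearly cancel and whose horizontal sides produce $\delta$. Passing to either regularization only conjugates the residue by a series that commutes with $\delta$. The identity theorem in one variable then gives all $\bz$. No differential equation is needed, and neither is the behavior of multiple polylogarithms at infinity or along the paths of \cite{U}.

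The closest earlier argument is that of Hirose \cite{H}. For $\bz=(1,\dots,1)$ and $\bullet=*$, he takes the constant term in Bouillot's reduction theorem for multitangent functions \cite{B} and multiplies by star values. Our Lemma \ref{le:alg}(i) follows this idea, and our series $\Psi_{f}$ is a twisted form of Bouillot's three-factor decomposition, but we do not use the reduction theorem. Li \cite{L} has reproved that theorem from symmetric truncations, shifts of the summation range and limits at $\pm i\infty$, all of which also appear below.

Bilateral sums on the unit torus go back to Goncharov's inversion formula \cite{G}, and were used in truncated form by Charlton and Hoffman \cite{CH}. Residues against trigonometric kernels were applied to parity results by Flajolet and Salvy \cite{FS}, and with a twist by Rui and Xu \cite{RX}. By summing such residues over all integers, Li and Xu \cite{LX} derive stuffle and shuffle regularized parity formulas for multiple zeta values, and state analogues at roots of unity. Lemma \ref{le:reg} is the regularization theorem of Ihara, Kaneko and Zagier \cite{IKZ} (see \cite{AK} for roots of unity), which is also used in \cite{U}. We include its proof, by their method, because we need it for arbitrary arguments of modulus $1$.

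Section \ref{se:torus} treats the case $|z_{1}|=\dots=|z_{d}|=1$, and Section \ref{se:general} deduces the general case.

\section{Proof of Theorem \ref{th:main2} on the unit torus}\label{se:torus}
Unless stated otherwise, every letter $(k;z)$ in this section has $|z|=1$.

\subsection{Outline of proof}\label{se:outline}
We identify a function $f$ of words with the noncommutative series $\sum_{w}f(w)w$, so that $(fg)(w)=\sum_{w=uv}f(u)g(v)$. If $f(\emptyset)=1$, then $f$ is invertible, and the geometric series gives
\begin{equation}\label{eq:inverse}
f^{-1}(w)=\sum_{w=w_{1}\cdots w_{s}}(-1)^{s}f(w_{1})\cdots f(w_{s})\qquad(w_{j}\ne\emptyset).
\end{equation}
Let $y$ be the letter $(1;1)$. Then $\delta=e^{\lambda y}$. For a variable $x$ and $m\in\mathbb{Z}$, let $A_{m}$ be the series with coefficient $z^{m}/(x+m)^{k}$ at each one-letter word $(k;z)$, and $0$ at all other words. The generating function of the Bernoulli polynomials gives
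\[K_{z}(x)\coloneqq\frac{\pi e^{x\log(-z)}}{\sin\pi x}=\sum_{l\ge0}\mathcal{B}_{l}(z)x^{l-1}.\]
To a complex series $f$ with $f(\emptyset)=1$ we attach three series with coefficients in $\mathbb{C}((x))$,
\begin{gather*}
S_{f}(w)\coloneqq(-1)^{d}\sum_{a\ge0}(f^{\star})^{[a]}(w)\,x^{a},\qquad
L_{f}(w)\coloneqq(-1)^{|\bk|}\sum_{b\ge0}f^{[b]}(\bk;1/\bz)\,(-x)^{b},\\
\Psi_{f}\coloneqq S_{f}^{-1}(1+A_{0})L_{f},
\end{gather*}
where $w=(\bk;\bz)$ as always, and the complex series
\[R_{f}(w)\coloneqq\Res_{x=0}K_{z_{1,d}}(x)\,\Psi_{f}(w).\]

Let $f_{N}(w)$ be the sum \eqref{eq:series} restricted to $m_{d}\le N$, with $f_{N}(\emptyset)=1$, and let $H_{N}\coloneqq f_{N}(y)=\sum_{m=1}^{N}1/m$. We write $\approx$ between two quantities whose difference is $O(N^{-c})$ for some $c>0$ as $N\to\infty$. For series this is meant coefficientwise, with constants that may depend on the word. The relation survives multiplication by any series whose coefficients are bounded by powers of $\log N$.

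The next three subsections prove the following lemmas.

\begin{lemma}\label{le:alg}
Let $f$ be a complex series with $f(\emptyset)=1$.
\begin{enumerate}
\item[(i)] Each $R_{f}(w)$ is a polynomial, independent of $f$, in finitely many values of $f$. If $R_{f}=\delta$, then \eqref{eq:main2} holds on the unit torus with $f$ in place of $\Li^{\bullet}$.
\item[(ii)] If $G(y)\in1+y\,\mathbb{C}[[y]]$, then $R_{fG(y)}=G(-y)^{-1}R_{f}\,G(-y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:res}
We have $R_{f_{N}}\approx\delta$.
\end{lemma}

\begin{lemma}\label{le:reg}
We have $f_{N}\approx\Li^{*}e^{H_{N}y}$ and $\Li^{\shuffle}=\Li^{*}C(y)$, where
\[C(y)\coloneqq\exp\Bigl(\sum_{n\ge2}\frac{\zeta(n)}{n}(-y)^{n}\Bigr).\]
\end{lemma}

Since $\delta=e^{\lambda y}$ commutes with every power series in $y$, the lemmas give
\[R_{\Li^{*}}\approx R_{f_{N}e^{-H_{N}y}}=e^{-H_{N}y}R_{f_{N}}e^{H_{N}y}\approx\delta.\]
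Neither end depends on $N$, so $R_{\Li^{*}}=\delta$. It follows that
\[R_{\Li^{\shuffle}}=C(-y)^{-1}\,\delta\,C(-y)=\delta.\]
By Lemma \ref{le:alg}(i), formula \eqref{eq:main2} holds on the unit torus for both regularizations.

\subsection{Proof of Lemma \ref{le:alg}}
The map $f\mapsto f^{\star}$ is multiplicative, because contracting a word and then cutting it in two is the same as cutting it and then contracting both pieces. The map $f\mapsto\sum_{a}f^{[a]}x^{a}$, the signs $(-1)^{d}$ and $(-1)^{|\bk|}$, and the substitution $\bz\mapsto1/\bz$ all act letter by letter, so they are multiplicative too. Hence
\begin{equation}\label{eq:mult}
S_{fg}=S_{f}S_{g},\qquad L_{fg}=L_{f}L_{g}.
\end{equation}

(i) By \eqref{eq:inverse} and Definition \ref{de:ops}, $S_{f}^{-1}(w)=\sum_{a}(\tilde f)^{[a]}(w)x^{a}$. Let $S$ and $L$ be the values of $S_{f}$ and $L_{f}$ at $x=0$. We take the residues of the two parts of $\Psi_{f}=S_{f}^{-1}L_{f}+S_{f}^{-1}A_{0}L_{f}$ separately. As $\mathcal{B}_{0}=1$, the result is $R_{f}=S^{-1}L+Q$, where
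\begin{align*}
Q(w)&=\sum_{n=1}^{d}\ \sum_{a+b+l=k_{n}}(-1)^{|\bk_{n+1,d}|+b}\mathcal{B}_{l}(z_{1,d})\\
&\qquad\times(\tilde f)^{[a]}(\bk_{1,n-1};\bz_{1,n-1})\,f^{[b]}(\bk_{n+1,d};1/\bz_{n+1,d}).
\end{align*}
This proves the first assertion. Multiplying $R_{f}=\delta$ on the left by $S$ gives
\[S-L=-S(\delta-1)+SQ.\]
Since $S(w)=(-1)^{d}f^{\star}(w)$ and $L(w)=(-1)^{|\bk|}f(\bk;1/\bz)$, the coefficient of $w$ in this equation is exactly \eqref{eq:main2}.

(ii) Merging two letters, or raising some $k_{j}$, creates a letter different from $y$. Therefore $G(y)^{\star}=G(y)$, and $G(y)^{[a]}=0$ for $a>0$. Thus $S_{G(y)}=L_{G(y)}=G(-y)$, and \eqref{eq:mult} gives
\[\Psi_{fG(y)}=G(-y)^{-1}\Psi_{f}\,G(-y).\]
Deleting letters $y$ from the ends of $w$ does not change $z_{1,d}$, so it does not change the kernel $K_{z_{1,d}}$. Taking residues proves (ii). \qed

\subsection{Proof of Lemma \ref{le:res}}
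The value $f_{N}^{\star}(w)$ is the sum \eqref{eq:series} taken over $0<m_{1}\le\dots\le m_{d}\le N$. The expansion $(m+x)^{-k}=\sum_{l}\binom{k+l-1}{l}(-x)^{l}m^{-k-l}$ therefore shows that
\[S_{f_{N}}=(1+A_{1})^{-1}\cdots(1+A_{N})^{-1},\qquad L_{f_{N}}=(1+A_{-1})\cdots(1+A_{-N}).\]
Consequently $\Psi_{f_{N}}=(1+A_{N})(1+A_{N-1})\cdots(1+A_{-N})$. In other words, $\Psi_{f_{N}}(w)$ is the Laurent expansion at $0$ of the rational function
\begin{equation}\label{eq:psi}
\psi(x)\coloneqq\sum_{N\ge m_{1}>\dots>m_{d}\ge-N}\ \prod_{j=1}^{d}\frac{z_{j}^{m_{j}}}{(x+m_{j})^{k_{j}}}.
\end{equation}
Clearly $R_{f_{N}}(\emptyset)=1$, so let $d\ge1$. Put $z=z_{1,d}$ and $K=K_{z}$. All poles of $K\psi$ are integers, and hence
\[R_{f_{N}}(w)=\frac{1}{2\pi i}\oint K(x)\psi(x)\,dx,\]
where the contour is the boundary of the rectangle $|\operatorname{Re}x|\le1/2$, $|\operatorname{Im}x|\le\sqrt N$. Since $\log(-z)\in i[-\pi,\pi]$, we have $|e^{x\log(-z)}|\le e^{\pi|\operatorname{Im}x|}$. Thus, uniformly on the contour,
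\begin{equation}\label{eq:bounds}
K(x)=O(1),\qquad\sum_{|m|\le N+1}|x+m|^{-k}=O(\log N)\quad(k\ge1).
\end{equation}

\textbf{The vertical sides.} We have $K(x+1)=zK(x)$. The two vertical sides together therefore give the integral of $K(x)\bigl(z\psi(x+1)-\psi(x)\bigr)$ upwards along the left side. Now $z\psi(x+1)$ is the sum \eqref{eq:psi} with its range shifted to $N+1\ge m_{1}>\dots>m_{d}\ge-N+1$. The only terms left in the difference have $m_{1}=N+1$ or $m_{d}=-N$, and by \eqref{eq:bounds} they add up to $O(N^{-1}\log^{d-1}N)$. The side has length $2\sqrt N$, so the contribution is $\approx0$.

\textbf{The horizontal sides, for $w\ne y^{d}$.} These sides have length $1$, and on them
\begin{equation}\label{eq:square}
|x+m|\ge\sqrt N,\qquad\sum_{m\in\mathbb{Z}}|x+m|^{-2}=O(N^{-1/2}).
\end{equation}
Choose $j$ with $(k_{j};z_{j})\ne y$. When the other summation variables in \eqref{eq:psi} are fixed, $m_{j}$ runs over an interval $I$ of integers. Uniformly in $I$,
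\[\sum_{m\in I}\frac{z_{j}^{m}}{(x+m)^{k_{j}}}=O(N^{-1/2}).\]
For $k_{j}\ge2$ this is immediate from \eqref{eq:square}. For $k_{j}=1$ it follows from \eqref{eq:square} by partial summation, since then $z_{j}\ne1$ and the sums of $z_{j}^{m}$ over intervals are bounded. Summing over the other variables with \eqref{eq:bounds}, we get $\psi(x)=O(N^{-1/2}\log^{d-1}N)$. Hence $R_{f_{N}}(w)\approx0=\delta(w)$.

\textbf{The horizontal sides, for $w=y^{d}$.} Here $K(x)=\pi\cot\pi x+\lambda$. Put
\[\sigma(x)\coloneqq\sum_{|m|\le N}\frac{1}{x+m}=\pi\cot\pi x-\sum_{m>N}\frac{2x}{x^{2}-m^{2}}=\pi\cot\pi x+O(N^{-1/2}).\]
The difference $\sigma(x)^{d}-d!\,\psi(x)$ consists of the terms of $\sigma(x)^{d}$ in which two summation variables coincide. It is $\approx0$ by \eqref{eq:bounds} and \eqref{eq:square}. Moreover, $\pi\cot\pi x\approx\pi i$ on the lower side and $\pi\cot\pi x\approx-\pi i$ on the upper side. All these estimates are uniform in $x$, so
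\[R_{f_{N}}(y^{d})\approx\frac{(\lambda+\pi i)(\pi i)^{d}-(\lambda-\pi i)(-\pi i)^{d}}{2\pi i\,d!}=\frac{\lambda^{d}}{d!}\]
for both $\lambda=\pi i$ and $\lambda=-\pi i$. \qed

\subsection{Regularization}\label{se:reg}
We recall the definitions used in \cite{U}, allowing for the moment letters $(k;z)$ with any $z\in\mathbb{C}^{\times}$. The $\mathbb{Q}$-span of the words carries two commutative and associative products with unit $\emptyset$ (see \cite{Ho}). The stuffle product is determined by
\[u\alpha*v\beta=(u*v\beta)\alpha+(u\alpha*v)\beta+(u*v)(\alpha\diamond\beta)\]
for words $u,v$ and letters $\alpha,\beta$. The shuffle product $\shuffle$ is obtained by identifying each word with its string of forms in \eqref{eq:int}, and shuffling the strings. Appending $y$ to a word appends $\omega_{1}$ to its string.

Call a word \emph{convergent} if it does not end in $y$. For convergent $v$ and $\bullet\in\{*,\shuffle\}$,
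\begin{equation}\label{eq:triangular}
v\bullet y^{\bullet h}=h!\,vy^{h}+(\text{words ending in fewer than $h$ letters $y$}).
\end{equation}
Hence every word has a unique expression $w=\sum_{j}w_{j}\bullet y^{\bullet j}$ in which the $w_{j}$ are rational combinations of convergent words. One sets $\reg_{\bullet}w\coloneqq w_{0}$ and $\Li^{\bullet}\coloneqq\Li\circ\reg_{\bullet}$, functions of words being extended linearly.

Let $\partial$ be the linear map that deletes a final $y$ and kills convergent words. Looking at the last letter, or the last form, of a product shows that $\partial$ is a derivation for both products. Therefore $w_{j}=\reg_{\bullet}(\partial^{j}w)/j!$. For any homomorphism $f$ from the algebra with product $\bullet$ to $\mathbb{C}$, this gives the identity of series
\begin{equation}\label{eq:taylor}
f=(f\circ\reg_{\bullet})\,e^{f(y)y}.
\end{equation}
The words with all $|z_{j}|=1$ span a subalgebra, and the same holds there.

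\begin{proof}[Proof of Lemma \ref{le:reg}]
For $0<t<1$, consider the Abel mean
\[g_{t}\coloneqq(1-t)\sum_{N\ge0}f_{N}t^{N}.\]
Its coefficient $g_{t}(w)=\Li_{\bk}(z_{1},\dots,z_{d-1},tz_{d})$ is the integral \eqref{eq:int} taken from $0$ to $t$. Thus $g_{t}$ is a homomorphism for $\shuffle$, with $g_{t}(y)=-\log(1-t)$, while the nested sum $f_{N}$ is a homomorphism for $*$. For functions of $t\to1$, let $\approx$ mean equality up to $O((1-t)^{c})$ for some $c>0$. Taking Abel means preserves $\approx$, because $(1-t)\sum_{N\ge1}N^{-c}t^{N}=O((1-t)^{c})$ for $0<c<1$.

Let $w$ be a nonempty convergent word, say the word $v$ followed by the letter $(k;z)$. Then $f_{N}(w)=\sum_{m=1}^{N}z^{m}b_{m}$ with $b_{m}=f_{m-1}(v)/m^{k}$. The trivial bounds $f_{m}(v)=O(\log^{d}m)$ and $f_{m}(v)-f_{m-1}(v)=O(m^{-1}\log^{d}m)$ give
\[b_{m}=O(m^{-k}\log^{d}m),\qquad b_{m+1}-b_{m}=O(m^{-2}\log^{d}m).\]
So $\sum z^{m}b_{m}$ converges with tail $O(N^{-1}\log^{d}N)$, directly if $k\ge2$ and by partial summation if $z\ne1$. Its sum is $\lim_{t\to1}g_{t}(w)=\Li(w)$. Hence $f_{N}(w)\approx\Li(w)$ and $g_{t}(w)\approx\Li(w)$ for all convergent $w$, and \eqref{eq:taylor} yields
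\begin{equation}\label{eq:asymp}
f_{N}\approx\Li^{*}e^{H_{N}y},\qquad g_{t}\approx\Li^{\shuffle}\cdot(1-t)^{-y}.
\end{equation}
To compare the two, note that $\binom{y+N}{N}=\prod_{m=1}^{N}(1+y/m)$, so that
\[e^{H_{N}y}=\exp\Bigl(\sum_{n\ge2}\frac{(-y)^{n}}{n}\sum_{m=1}^{N}\frac{1}{m^{n}}\Bigr)\binom{y+N}{N}\approx C(y)\binom{y+N}{N}.\]
By the binomial series, the Abel mean of $\binom{y+N}{N}$ is $(1-t)^{-y}$. The first relation in \eqref{eq:asymp} therefore gives $g_{t}\approx\Li^{*}C(y)(1-t)^{-y}$. We compare this with the second relation, multiply on the right by $(1-t)^{y}$, and let $t\to1$. The result is $\Li^{\shuffle}=\Li^{*}C(y)$.
\end{proof}

\section{Proof of Theorem \ref{th:main2} in general}\label{se:general}
Fix $\bz\in\mathcal{D}^{d}(\mathbb{R}_{\ge0}\setminus\{1\})$. For $\tau\in\mathbb{C}$, define $\bz(\tau)$ by $z_{j}(\tau)\coloneqq z_{j}|z_{j}|^{\tau-1}$. Then $\bz(1)=\bz$, and $\bz(\tau)$ lies on the unit torus when $\operatorname{Re}\tau=0$. The consecutive products are
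\[z_{p,q}(\tau)=z_{p,q}\,|z_{p,q}|^{\tau-1}.\]
If $z_{p,q}=1$, this is identically $1$. Otherwise $z_{p,q}\notin\mathbb{R}_{\ge0}$, and the argument of $z_{p,q}(\tau)$ differs from that of $z_{p,q}$ by $\operatorname{Im}\tau\cdot\log|z_{p,q}|$. On a sufficiently thin strip $U=\{|\operatorname{Im}\tau|<\varepsilon\}$, each $z_{p,q}(\tau)$ is therefore either identically $1$ or never in $\mathbb{R}_{\ge0}$.

We claim that both sides of \eqref{eq:main2}, evaluated at $\bz(\tau)$, are holomorphic on $U$. The factors $\delta$ are constant, and the factors $\mathcal{B}_{l}$ are constant or holomorphic. The other factors are polynomials in values $\Li^{\bullet}(v)$, where every form in the string of $v$ has its pole at $0$ or at some $z_{p,q}(\tau)^{\pm1}$. The computation of $\reg_{\bullet}v$ from \eqref{eq:triangular} depends on $\tau$ only through which of these poles equal $1$, so it is the same for all $\tau\in U$. It introduces no new forms except $\omega_{0}$ and $\omega_{1}$, since this is true of multiplication by $y$ for either product. Thus $\Li^{\bullet}(v)$ is a fixed rational combination of absolutely convergent integrals \eqref{eq:int}, in which each pole is identically $0$, identically $1$, or a holomorphic function of $\tau$ avoiding $[0,1]$. Such integrals are holomorphic in $\tau$ by dominated convergence, which proves the claim.

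By Section \ref{se:torus}, the two sides agree on the segment $U\cap i\mathbb{R}$. By the identity theorem they agree on all of $U$, and in particular at $\tau=1$. This proves Theorem \ref{th:main2}, and with it Theorem \ref{th:main}. \qed

\end{document}
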